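\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{df}[thm]{Definition}

\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\fp}{\mathbb F_p}
\newcommand{\mc}{\mathcal C}
\newcommand{\vspan}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pg}{PG}

\title{\scshape Small Weight Codewords of Projective Geometric Codes over Prime Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
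We describe all codewords of weight at most $p^{k+1}/64$ in the code $\mc_k(n,p)$ spanned by the $k$-spaces of $\pg(n,p)$, for every prime $p$ and all $1 \leq k < n$.
Over large fields that are not prime, small weight codewords are known to be linear combinations of a few $k$-spaces.
This fails over prime fields, where the codewords had been classified only up to a small constant times the minimum weight, which is about $p^k$.
Our description has two parts.
\begin{enumerate}
 \item The support of such a codeword $c$ is covered by about $\wt(c)/p^k$ subspaces of dimension $k$.
 The weight range of this statement is best possible up to the constant $1/64$.
 \item The codewords supported on a given union of at most $p/3$ subspaces of dimension $k$ correspond bijectively to the tuples of low degree rational functions on these subspaces whose poles satisfy explicit linear equations.
\end{enumerate}
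The first part adapts the variance argument with which Adriaensen reduced the minimum weight problem for the dual codes to the plane.
\end{abstract}

\section{Introduction}

\subsection{The code of points and \texorpdfstring{$k$}{k}-spaces}

Let $q$ be a power of a prime $p$, and let $1 \leq k < n$.
The code $\mc_k(n,q)$ is the $\fp$-span of the characteristic functions of the $k$-spaces of $\pg(n,q)$.
We do not distinguish between a $k$-space and its characteristic function.
The \emph{support} $\supp(c)$ of a codeword $c$ consists of the points where $c$ is non-zero, and the \emph{weight} $\wt(c)$ is the number of these points.

Our subject is the case $q=p$.
We write $V = \fp^{n+1}$ and $\theta_k = p^k + \dots + p + 1$, with $\theta_{-1} = 0$.
A \emph{form} is a homogeneous polynomial, with coefficients in $\fp$ unless stated otherwise.
If its degree is a multiple of $p-1$, it has a well-defined value at every point of $\pg(n,p)$.
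The following classical facts come from the link between $\mc_k(n,p)$ and projective Reed--Muller codes.

\begin{thm}[{\cite{DGM}, \cite[Chapter 5]{AK}, \cite{Sor}, \cite{Serre}}]
\label{Thm:Basic}
\leavevmode
\begin{enumerate}
 \item The minimum weight of $\mc_k(n,p)$ is $\theta_k$.
 \item The codewords of $\mc_k(n,p)$ are the sums of a constant and a form of degree $(n-k)(p-1)$.
 Equivalently, they are the functions $c$ with
 \begin{equation}
  \label{Eq:Check}
  \sum_{P \in \pg(n,p)} c(P) \Phi(P) = 0 \qquad \text{for all forms $\Phi$ of degree $k(p-1)$.}
 \end{equation}
 \item Let $0 \leq e < p-1$, and let $g : \fp^{k+1} \setminus \{0\} \to \fp$ satisfy $g(tv) = t^e g(v)$ for all $t \in \fp^*$.
 If $\sum_{P \in \pg(k,p)} (g\Phi)(P) = 0$ for all forms $\Phi$ of degree $k(p-1)-e$, then $g$ is given by a form of degree $e$.
 \item A non-zero form of degree $e$, with $1 \leq e \leq p$, has at most $e p^{k-1} + \theta_{k-2}$ zeros in $\pg(k,p)$.
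 In particular, it does not vanish at every point.
\end{enumerate}
\end{thm}

\subsection{Known results on small weight codewords}

A linear combination of $m$ $k$-spaces has weight at most $m\theta_k$.
Many papers ask whether all codewords of small weight arise in this way, see e.g.\ \cite{AD21, ADSW, PZ, SW}.
For fields that are not prime, Sz\H onyi and Weiner answered this in the plane, and Adriaensen and Denaux in general.

\begin{thm}[{\cite{AD24, SW}}]
\label{Thm:AD}
If $q \geq 32$ is not prime, then up to a weight of order $q^k \sqrt q$, every codeword of $\mc_k(n,q)$ is a linear combination of at most $\sqrt q$ $k$-spaces.
\end{thm}

Primes have to be excluded.
Bagchi \cite{Bagchi} and De Boeck \cite{DeBoeck} found a codeword of $\mc_1(2,p)$ of weight $3p-3$ that is supported on three concurrent lines, but is not a linear combination of them.
To our knowledge, the strongest results for primes are the following.

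\begin{thm}
\label{Thm:Known}
Let $p$ be a sufficiently large prime.
\begin{enumerate}
 \item \textnormal{\cite{SW}} If $c \in \mc_1(2,p)$ and $\wt(c) < \sqrt{p/2}\,(p+1)$, then $\lceil \wt(c)/(p+1) \rceil$ lines cover $\supp(c)$.
 \item \textnormal{\cite{ASW}} The codewords of $\mc_1(2,p)$ are classified up to weight $5p-36$.
 \item \textnormal{\cite{ADSW}} The codewords of $\mc_{n-1}(n,p)$ are classified up to weight $(4-o(1))p^{n-1}$.
 \item \textnormal{\cite{AD21}} The codewords of $\mc_k(n,p)$ are classified up to weight $(3-o(1))p^k$.
\end{enumerate}
\end{thm}

Theorems \ref{Thm:AD} and \ref{Thm:Known} are quoted for comparison, and play no role in our proofs.

\subsection{Star codewords and the problem}

The codeword of weight $3p-3$ belongs to a large family.
In the plane, it was generalised to any number of concurrent lines by Adriaensen, Sz\H onyi, and Weiner \cite{ASW}.
We need a version in all dimensions.

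\begin{prop}
\label{Prop:Star}
Let $\tau$ be a $(k-1)$-space with underlying vector space $U$, and let $V = U \oplus V'$.
Take vectors $v_1, \dots, v_s \in V'$ that span distinct points, and an integer $j$ with $1 \leq j \leq p-2$.
Suppose that $\lambda_1, \dots, \lambda_s \in \fp$ satisfy $\sum_i \lambda_i \phi(v_i) = 0$ for all forms $\phi$ of degree $j$ on $V'$.
For a form $\psi$ of degree $j$ on $U$, put
\[
 c(\vspan{u+v_i}) = \lambda_i \psi(u) \qquad (u \in U,\ 1 \leq i \leq s),
\]
and put $c = 0$ at all other points.
Then $c \in \mc_k(n,p)$.
We call $c$ a \emph{star codeword} with vertex $\tau$.
\end{prop}

\begin{proof}
It suffices to check (\ref{Eq:Check}) for $\Phi = \phi \psi'$, where $\phi$ is a form of some degree $e$ on $V'$ and $\psi'$ is a form on $U$.
The sum then equals $\sum_i \lambda_i \phi(v_i) \cdot \sum_{u \in U} (\psi\psi')(u)$.
The second factor vanishes unless the degree $k(p-1)+j-e$ of $\psi\psi'$ is at least $k(p-1)$ and divisible by $p-1$.
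That forces $e=j$, and then the first factor vanishes.
\end{proof}

With $j=1$ and three collinear points $\vspan{v_i}$, we obtain a codeword of weight $3(p-1)p^{k-1}$.
So the conclusion of Theorem \ref{Thm:AD} needs to be replaced for every $k$ and $n$.

\begin{prob}
\label{Prob}
What are the small weight codewords of $\mc_k(n,p)$ for $p$ prime?
Are they supported on few $k$-spaces, and if so, up to which weight?
\end{prob}

We solve this problem, up to an absolute constant factor in the weight.

\subsection{New results}

\subsubsection{The support of a small weight codeword}

Given a codeword $c \in \mc_k(n,p)$, we call a $k$-space \emph{rich} if more than half of its points lie in $\supp(c)$.

\begin{thm}
\label{Thm:Main:Supp}
Suppose that $c \in \mc_k(n,p)$ and $0 < \wt(c) \leq p^{k+1}/64$.
Then the rich $k$-spaces cover $\supp(c)$.
Their number $m$ satisfies $m < p/14$ and
\[
 m(p+2-m)p^{k-1} \leq \wt(c) \leq m\theta_k.
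\]
\end{thm}

\begin{rmk}
The exponent $k+1$ cannot be raised.
If $n=k+1$, the length of the code is below $2p^{k+1}$.
If $n \geq k+2$, take a $(k+2)$-space and an elliptic quadratic form $Q$ in four of its coordinates.
Then $1-Q^{p-1}$, extended by zero, is a codeword of weight $(p^2+1)p^{k-1} + \theta_{k-2}$.
Its support is a quadric without $k$-spaces, so every $k$-space contains at most $2\theta_{k-1}$ of its points.

The lower bound on $\wt(c)$ is sharp for $m \geq 2$.
It is attained in a $(k+1)$-space by the form $X_0 \prod_{a \in A}(X_1-aX_0) \prod_{b \in B}(X_2-bX_0)$, where $A, B \subseteq \fp$ have sizes $p-m$ and $m-2$.

We have not optimised the constant $1/64$, and the theorem says nothing for $p<64$.
\end{rmk}

Homogenising a polynomial to degree $(n-k)(p-1)$ gives the following statement on generalised Reed--Muller codes, in the spirit of the binary theorem of Kasami and Tokura \cite{KT}.

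\begin{crl}
Suppose that a polynomial of degree less than $(n-k)(p-1)$ is non-zero at exactly $w$ points of $\fp^n$, where $0 < w \leq p^{k+1}/64$.
Then these points are covered by fewer than $\frac{14}{13} w/p^k$ affine subspaces of dimension $k$.
\end{crl}

\subsubsection{The values of a small weight codeword}

Fix distinct $k$-spaces $\kappa_1, \dots, \kappa_m$, and let $\kappa_i^\circ$ be the set of points of $\kappa_i$ that lie on no other $\kappa_j$.
By a \emph{tuple} we mean a sequence $(f_1, \dots, f_m)$, where $f_i$ is a rational function on $\kappa_i$ that can be written as a form of degree $m-1$ divided by a product of $m-1$ linear forms.

\begin{df}
\label{Df:Balanced}
Let $\tau$ be a $(k-1)$-space with underlying vector space $U$, let $V = U \oplus V'$, and let $I(\tau)$ be the set of indices $i$ with $\tau \subset \kappa_i$.
For $i \in I(\tau)$, choose $v_i \in V'$ with $\kappa_i = \vspan{\tau,v_i}$, and consider the Laurent expansion at $x=0$
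\[
 f_i(u + x v_i) = \sum_j r_{ij}(u)\, x^{-j},
\]
whose coefficients $r_{ij}$ are rational functions on $U$.
The tuple is \emph{balanced} if for every $\tau$,
\begin{equation}
 \label{Eq:Balanced}
 \sum_{i \in I(\tau)} \phi(v_i)\, r_{ij} = 0 \qquad \text{for all $j \geq 1$ and all forms $\phi$ of degree $j$ on $V'$.}
\end{equation}
\end{df}

This condition involves only the poles of the $f_i$.
Lemma \ref{Lm:Choice} shows that it does not depend on the choice of $V'$ and the $v_i$.

\begin{thm}
\label{Thm:Main:Values}
Suppose that $m \leq p/3$.
The rule
\[
 c(P) = f_i(P) \qquad \text{for all $i$ and all $P \in \kappa_i^\circ$}
\]
defines a bijection between the codewords $c \in \mc_k(n,p)$ supported on $\kappa_1 \cup \dots \cup \kappa_m$ and the balanced tuples $(f_1, \dots, f_m)$.
\end{thm}

The values of $c$ at the remaining points are given by formula (\ref{Eq:Value}) below.
Theorems \ref{Thm:Main:Supp} and \ref{Thm:Main:Values} together describe every codeword of weight at most $p^{k+1}/64$.

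\subsubsection{Linear combinations and star codewords}

Call a $(k-1)$-space $\tau$ \emph{dependent} if the vectors $v_i$ with $i \in I(\tau)$ are linearly dependent.
This requires $|I(\tau)| \geq 3$.
Dependent spaces are the only obstruction to the conclusion of Theorem \ref{Thm:AD}.

\begin{crl}
\label{Crl:Comb}
Suppose that $m \leq p/3$.
All codewords supported on $\kappa_1 \cup \dots \cup \kappa_m$ are linear combinations of the $\kappa_i$ if and only if there is no dependent $(k-1)$-space.
\end{crl}

For lines, and in particular in the plane, the star codewords account for everything else.

\begin{crl}
\label{Crl:Lines}
Every codeword of $\mc_1(n,p)$ of weight at most $p^2/64$ is a linear combination of its rich lines and of star codewords supported on these lines.
\end{crl}

\subsection{Outline and methods}

Section \ref{Sec:Lines} shows that the rich lines cover the support when $k=1$.
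Section \ref{Sec:General} completes the proof of Theorem \ref{Thm:Main:Supp}, and Section \ref{Sec:Values} proves Theorem \ref{Thm:Main:Values} and its corollaries.

The passage to arbitrary $k$ rests on the key idea of Adriaensen's work on the dual codes \cite{Adr26}.
A codeword restricts to a codeword on each hyperplane, so induction constrains the hyperplane sections of its support, while the sizes of these sections have small variance.
In \cite{Adr26} this limits the number of empty sections.
We use it twice.
First, it shows that the induction hypothesis applies to most hyperplanes, with a loss that does not accumulate as $k$ grows.
Second, we apply it to all $k$-spaces through a fixed $(k-1)$-space at once, and conclude that one of them is rich.
Induction over subspaces is also the framework of \cite{ADSW, AD24}.

For $k=1$, condition (\ref{Eq:Check}) is a Cayley--Bacharach property of the support.
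It is a well-known principle that small sets with such a property lie on curves of low degree, see Ellia and Peskine \cite{EP}, and see Couvreur \cite{Couvreur} for its use in coding theory.
We combine it with an argument of St\"ohr and Voloch \cite{SV}.
The construction of a codeword from a balanced tuple imitates the trace of differential forms on a singular variety, as in \cite{Barlet, HP}.

\section{Proof of Theorem \texorpdfstring{\ref{Thm:Main:Supp}}{}: the case of lines}
\label{Sec:Lines}

Let $K$ be the algebraic closure of $\fp$.
Up to and including Proposition \ref{Prop:3dim}, forms may have coefficients in $K$.
We start with two tools.
The first is a known interpolation result, cf.\ \cite{CP}, and we include a short proof.

\begin{lm}
\label{Lm:Separate}
Let $F_1, \dots, F_r \in K[x_1,\dots,x_r]$ have degrees at most $d_1, \dots, d_r$, and let $P$ be an isolated point of their common zero set.
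Then some polynomial of degree at most $\sum_i (d_i-1)$ is non-zero at $P$ and vanishes at all other common zeros.
\end{lm}

\begin{proof}
Write $F_i(y) - F_i(x) = \sum_j F_{ij}(x,y)(y_j-x_j)$ with $\deg F_{ij} \leq d_i-1$, and put $\Delta = \det(F_{ij})$.
Let $A$ be the localisation of $K[y]/(F_1,\dots,F_r)$ at $P$.
For every common zero $Q$ we have $F_i(y) = \sum_j F_{ij}(Q,y)(y_j-Q_j)$, so Cramer's rule gives $(y_j-Q_j)\Delta(Q,y) = 0$ in $A$.
If $Q \neq P$, then some $y_j - Q_j$ is a unit of $A$, and hence $\Delta(Q,y) = 0$ in $A$.

We now use Wiebe's lemma \cite{Wiebe}.
It states that if $z_1, \dots, z_r$ generate the maximal ideal of a regular local ring of dimension $r$, and the elements $F_i = \sum_j a_{ij} z_j$ form a system of parameters, then $\det(a_{ij}) \notin (F_1,\dots,F_r)$.
Thus $\Delta(P,y) \neq 0$ in $A$.
Choose a linear map $\lambda : A \to K$ that does not vanish on $\Delta(P,y)$.
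The polynomial $x \mapsto \lambda(\Delta(x,y))$ is as required.
\end{proof}

The second tool is the bound of St\"ohr and Voloch \cite{SV} for plane curves, whose proof we adapt to space curves.

\begin{lm}
\label{Lm:SV}
An irreducible curve $\Gamma$ in $\pg(3,K)$ of degree $e$, with $2 \leq e < p$, contains at most $\frac12 e(e+p-1)$ points of $\pg(3,p)$.
\end{lm}

\begin{proof}
For a point $R$, let $R^{(p)}$ be obtained by raising its coordinates to the power $p$.
We first show that $\Gamma$ has a smooth point $R$ whose tangent line $\ell$ misses $R^{(p)}$.
Suppose not.
Choose affine coordinates $x_1,x_2,x_3$ over $\fp$ such that $x_1$ is a separating variable on $\Gamma$, and differentiate with respect to $x_1$.
Then $x_i^p-x_i = (x_1^p-x_1)x_i'$ on $\Gamma$, and differentiating this gives $x_i'' = 0$.
So at a general point $R$, the expansion of $x_i$ in powers of $x_1 - x_1(R)$ has no terms of degree $2, \dots, p-1$.
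Every plane through the tangent line at $R$ then has contact of order at least $p > e$ with $\Gamma$, and so contains $\Gamma$.
This is impossible, as $\Gamma$ is not a line.

Take a point $O$ outside the plane $\langle \ell,R^{(p)} \rangle$ that lies on no line joining $R$ to another point of $\Gamma$.
The cone over $\Gamma$ with vertex $O$ has an equation $F$ of degree $e$, and is smooth at $R$ with tangent plane $\vspan{\ell,O}$.
Hence the form $F^* = \sum_i X_i^p\, \partial F/\partial X_i$, of degree $e+p-1$, is non-zero at $R$.

Let $Q$ be a point of $\pg(3,p)$ on $\Gamma$.
The definition of $F^*$ is compatible with changes of coordinates over $\fp$, so we may take $Q$ as the origin of the chart $X_0=1$.
By Euler's formula, $F^* = eF + \sum_{i=1}^3 (x_i^p-x_i)\, \partial F/\partial x_i$.
This agrees with $(e-1)F$ up to terms of degree at least $2$.
As $F$ vanishes on $\Gamma$, the intersection multiplicity of $\Gamma$ and $F^*$ at $Q$ is at least $2$.
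Now apply B\'ezout's theorem.
\end{proof}

\begin{prop}
\label{Prop:3dim}
Suppose that $c \in \mc_1(3,p)$ and $0 < \wt(c) \leq p^2/32$.
Then every point of $S = \supp(c)$ lies on a line that contains more than $\frac34 p + 2$ points of $S$.
\end{prop}

\begin{proof}
We may multiply a form by a power of a linear form to raise its degree to $p-1$.
Hence (\ref{Eq:Check}) implies:
\begin{equation}
 \label{Eq:CB}
 \text{no form of degree at most $p-1$ is non-zero at exactly one point of $S$.}
\end{equation}
Let $d$ be the least integer with $\binom{d+2}2 > |S|$.
Then $\binom{d+1}2 \leq |S|$, so $d < p/4$.
Let $Y \subset \pg(3,K)$ be the common zero set of all forms of degree $d$ that vanish on $S$.
Whenever we apply Lemma \ref{Lm:Separate}, we use an affine chart over $K$ that contains all of $S$, or all of its projection.

\bigskip
\noindent{\it Step 1: $Y$ has dimension at most $1$, and its curves have total degree at most $d$.}

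For any point $O \notin S$, the projection of $S$ from $O$ lies on a plane curve of degree $d$.
So $Y$ lies in a cone of degree $d$ with vertex $O$.
Taking $O \notin Y$, we see that $Y$ contains no surface, because every component of the cone contains $O$.

On each irreducible curve in $Y$, mark a point at which $Y$ is smooth.
Choose $O$ outside $Y$, outside the tangent lines at the marked points, and outside all lines that join a marked point or a point of $S$ to another point of $Y$.
Let $\pi$ be the projection from $O$.
It maps the irreducible curves in $Y$ birationally onto distinct plane curves of the same degrees, so these degrees sum to at most $d$.
Moreover, no point of $S$ has the same image as another point of $Y$.

\bigskip
\noindent{\it Step 2: The curves in $Y$ cover $S$.}

Suppose that $P \in S$ is an isolated point of $Y$.
Then $P$ is an isolated common zero of three general forms of degree $d$ that vanish on $S$.
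Since $3(d-1) \leq p-1$, Lemma \ref{Lm:Separate} contradicts (\ref{Eq:CB}).

\bigskip

Let $\Gamma_1, \dots, \Gamma_s$ be a minimal family of irreducible curves in $Y$ that covers $S$.
Let $F_i$ be the equation of $\pi(\Gamma_i)$.
We regard forms on the plane also as forms on $\pg(3,K)$, by composing with $\pi$.

\bigskip
\noindent{\it Step 3: If $\Gamma_i$ has degree $e$, then $|S \cap \Gamma_i| \geq e(p+1-d) - \frac12 e(e-3)$.}

Put $j = p+1-d$.
The right hand side equals $\binom{j+2}2 - \binom{j-e+2}2$, the dimension of the space of ternary forms of degree $j$ modulo $F_i$.
If the inequality fails, some ternary form $G$ of degree $j$ vanishes on $\pi(S \cap \Gamma_i)$ and is not divisible by $F_i$.
By minimality, there is a point $P \in S$ that lies on $\Gamma_i$ only.
Apply Lemma \ref{Lm:Separate} to $F_i$, $G$, and $\pi(P)$, and multiply the result by $\prod_{l \neq i} F_l$.
We obtain a form of degree at most $(e+j-2)+(d-e) = p-1$ that is non-zero at $P$ and at no other point of $S$.
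This contradicts (\ref{Eq:CB}).

\bigskip
\noindent{\it Step 4: Every $\Gamma_i$ is a line.}

If $e \geq 2$, then Step 3 and Lemma \ref{Lm:SV} give $p+1-d-\frac{e-3}2 \leq \frac{e+p-1}2$.
This says that $d+e \geq \frac p2 + 3$, whereas $e \leq d < \frac p4$.
So $\Gamma_i$ is a line, and by Step 3 it contains at least $p+2-d > \frac34 p+2$ points of $S$.
In particular, it is defined over $\fp$.
\end{proof}

A random projection removes the restriction on the dimension.

\begin{prop}
\label{Prop:Lines}
Suppose that $c \in \mc_1(n,p)$ and $\wt(c) \leq p^2/32$.
Then every point $P$ of $S = \supp(c)$ lies on a rich line.
\end{prop}

\begin{proof}
Write $P = \vspan o$ and $V = \vspan o \oplus V'$.
For $Q \in S \setminus \{P\}$, let $v_Q \neq 0$ be the component in $V'$ of a vector spanning $Q$.
Choose a linear map $M : V' \to \fp^3$ uniformly at random.
Call an ordered pair $(Q,R)$ of points of $S \setminus \{P\}$ \emph{accidental} if $P,Q,R$ are not collinear, while $Mv_Q$ and $Mv_R$ are non-zero and proportional.
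A given pair is accidental with probability less than $p^{-2}$, so the expected number of accidental pairs is less than $p^2/1024$.
The probability that some $Mv_Q$ is zero is at most $|S|/p^3 < 1/2$.
By Markov's inequality, we can fix $M$ such that no $Mv_Q$ is zero and at most $p^2/512$ pairs are accidental.

The linear map $\pi(to+v) = (t,Mv)$ sends $S$ into $\pg(3,p)$, and no other point of $S$ has the same image as $P$.
For a point $Q'$ of $\pg(3,p)$, let $c'(Q')$ be the sum of $c(Q)$ over all $Q \in S$ with $\pi(Q) = Q'$.
Then $c'$ satisfies (\ref{Eq:Check}), so $c' \in \mc_1(3,p)$.
Also $\wt(c') \leq \wt(c)$ and $c'(\pi(P)) \neq 0$.
Proposition \ref{Prop:3dim} now provides a set $T \subseteq S \setminus \{P\}$ with $|T| > \frac34 p$ such that the vectors $Mv_Q$, $Q \in T$, are proportional.
If no line through $P$ is rich, then each such line contains fewer than $\frac p2$ points of $T$.
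In that case $T$ contains more than $\frac34 p \cdot \frac14 p$ accidental pairs, a contradiction.
\end{proof}

\section{Proof of Theorem \texorpdfstring{\ref{Thm:Main:Supp}}{}: the general case}
\label{Sec:General}

We first study a codeword whose support is already known to lie on few $k$-spaces.

\begin{lm}
\label{Lm:Form}
Let $c \in \mc_k(n,p)$ be supported on the distinct $k$-spaces $\kappa_1, \dots, \kappa_m$, where $m<p$.
Fix $i$.
For each $j \neq i$, choose a linear form $h_j$ that vanishes on $\kappa_j$ but not on $\kappa_i$, and put $\Pi = \prod_{j \neq i} h_j$.
Then $c\Pi$ agrees on $\kappa_i$ with a form $g$ of degree $m-1$.
If $\supp(c)$ meets $\kappa_i^\circ$, the $h_j$ can be chosen such that $g \neq 0$.
\end{lm}

\begin{proof}
The function $c\Pi$ vanishes outside $\kappa_i$.
By (\ref{Eq:Check}), it is orthogonal to all forms of degree $k(p-1)-(m-1)$, so Theorem \ref{Thm:Basic} (3) applies.
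For the last claim, take $P \in \supp(c) \cap \kappa_i^\circ$, and choose every $h_j$ non-zero at $P$.
\end{proof}

\begin{lm}
\label{Lm:Boost}
Suppose that $c \in \mc_k(n,p)$, that $0 < \wt(c) \leq p^{k+1}/32$, and that the rich $k$-spaces $\kappa_1, \dots, \kappa_m$ cover $S = \supp(c)$.
Then
\begin{enumerate}
 \item $m < p/14$,
 \item $|\kappa_i \setminus S| < \theta_k/14$ for every $i$,
 \item $m(p+2-m)p^{k-1} \leq |S| \leq m\theta_k$.
\end{enumerate}
\end{lm}

\begin{proof}
Put $s = \lceil p/14 \rceil$.
Since $\theta_{k-1} < \theta_k/p$, any $s$ rich $k$-spaces would contain at least
\[
 s \frac{\theta_k}2 - \binom s2 \theta_{k-1} \geq s(p+1-s)\frac{\theta_k}{2p} > \frac{13}{392}\, p^{k+1} > |S|
\]
points of $S$.
This proves (1).

It follows that $|\kappa_i \setminus \kappa_i^\circ| < \theta_k/14$, so $S$ meets $\kappa_i^\circ$.
Lemma \ref{Lm:Form} gives a non-zero form of degree $m-1$ on $\kappa_i$ that vanishes outside $S \cap \kappa_i^\circ$.
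If $m=1$, it has no zeros.
Otherwise it has at most $(m-1)p^{k-1} + \theta_{k-2} \leq (m-1)\theta_{k-1} < \theta_k/14$ zeros, by Theorem \ref{Thm:Basic} (4).
In both cases we obtain (2), as well as $|S \cap \kappa_i^\circ| \geq (p+2-m)p^{k-1}$.
Summing over $i$ gives the lower bound in (3), and the upper bound is trivial.
\end{proof}

Next comes the variance estimate.
By a \emph{random hyperplane} we mean the zero set $H$ of a uniformly random linear form on $V$.
It is convenient to allow the zero form, for which $H$ is the whole space.

\begin{lm}
\label{Lm:Variance}
If $T$ is a set of points, $H$ is a random hyperplane, and $a>0$, then
\[
 \Pr\left( |T \cap H| \geq \frac{|T|}p + a \right) \leq \frac{|T|}{p a^2}.
\]
\end{lm}

\begin{proof}
The events $P \in H$, for $P \in T$, have probability $1/p$ and are pairwise independent.
So $|T \cap H|$ has mean $|T|/p$ and variance at most $|T|/p$.
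Apply Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main:Supp}]
As the minimum weight exceeds $p^k$, we may assume that $p>64$.
Define
\[
 W_k = \left( \tfrac18\, p^{(k+1)/2} + 2 \right)^2,
 \qquad \text{so that} \qquad
 \frac{p^{k+1}}{64} < W_k < \frac{p^{k+1}}{32}.
\]
We prove by induction on $k$, for all $n>k$, that the rich $k$-spaces cover the support of every codeword of weight at most $W_k$.
The theorem then follows from Lemma \ref{Lm:Boost}.
The case $k=1$ is Proposition \ref{Prop:Lines}.

Let $k \geq 2$, let $c \in \mc_k(n,p)$ have support $S$ with $|S| \leq W_k$, and let $P \in S$.
A $k$-space meets a hyperplane in a $(k-1)$-space or in a $k$-space, and the latter is the sum of the $p+1$ $(k-1)$-spaces of a pencil.
Hence the restriction of $c$ to a hyperplane is a codeword of $\mc_{k-1}(n-1,p)$.

Call $H$ \emph{light} if $|S \cap H| \leq W_{k-1}$.
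The whole space is not light, because $|S| \geq \theta_k > W_{k-1}$.
Call a $(k-1)$-space \emph{almost full} if fewer than $\theta_{k-1}/14$ of its points lie outside $S$.
The induction hypothesis and Lemma \ref{Lm:Boost} show:
\begin{equation}
 \label{Eq:Light}
 \text{if $H$ is light, then fewer than $p/14$ almost full $(k-1)$-spaces of $H$ cover $S \cap H$.}
\end{equation}

\bigskip
\noindent{\it Step 1: A random hyperplane is light with probability more than $\frac{11}{12}$, and $P$ lies in an almost full $(k-1)$-space $\tau$.}

Put $\mu = W_k/p$.
Then $\sqrt{W_{k-1}} - \sqrt\mu = 2 - 2/\sqrt p > \frac74$, so $W_{k-1} > \mu + \frac72\sqrt\mu + 3$.
By Lemma \ref{Lm:Variance} with $a = \frac72 \sqrt\mu$, a random hyperplane fails to be light with probability at most $\frac4{49} < \frac1{12}$.
Averaged over the linear forms that vanish at $P$, the size of $S \cap H$ is $1 + (|S|-1)/p < \mu+1$.
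So some hyperplane through $P$ is light, and (\ref{Eq:Light}) provides $\tau$.

\bigskip

For each $k$-space $\kappa$ through $\tau$, put $T_\kappa = S \cap (\kappa \setminus \tau)$.
These sets are pairwise disjoint.

\bigskip
\noindent{\it Step 2: With probability more than $\frac12$, some $\kappa$ satisfies $|T_\kappa \cap H| > \frac9{10}p^{k-1}$.}

The expected size of $(\tau \setminus S) \cap H$ is less than $\theta_{k-1}/(14p)$.
By Markov's inequality, this size reaches $\theta_{k-2}/2$ with probability less than
\[
 \frac{\theta_{k-1}}{7p\,\theta_{k-2}} \leq \frac{p+1}{7p} < \frac16.
\]
Furthermore, $\tau \subseteq H$ has probability $p^{-k}$.
So with probability more than $1 - \frac1{12} - \frac16 - p^{-2} > \frac12$, the hyperplane $H$ is light and $\tau \cap H$ is a $(k-2)$-space with more than half of its points in $S$.

Take such an $H$, and consider the cover in (\ref{Eq:Light}).
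The members that do not contain $\tau \cap H$ cover at most $\frac p{14}\theta_{k-3} < \frac12 \theta_{k-2}$ of its points.
Hence some member $\tau'$ contains $\tau \cap H$.
Since $\tau' \subseteq H$ and $\tau \not\subseteq H$, the span $\kappa = \vspan{\tau,\tau'}$ is a $k$-space.
The set $\tau' \setminus \tau$ has $p^{k-1}$ points, and fewer than $\theta_{k-1}/14 < p^{k-1}/10$ of them lie outside $S$.
The others lie in $T_\kappa \cap H$.

\bigskip
\noindent{\it Step 3: Some $k$-space through $\tau$ is rich.}

Suppose not.
Then $|T_\kappa| \leq \frac12\theta_k - |S \cap \tau| < \frac12 p^k$ for all $\kappa$.
Apply Lemma \ref{Lm:Variance} to every $T_\kappa$, with $a = \frac25 p^{k-1}$.
The event of Step 2 has probability at most
\[
 \sum_\kappa \frac{25\,|T_\kappa|}{4\,p^{2k-1}} \leq \frac{25\,|S|}{4\,p^{2k-1}} < \frac{25}{128}\, p^{2-k} < \frac12,
\]
a contradiction.
So $P$ lies in a rich $k$-space.
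\end{proof}

\section{Proof of Theorem \texorpdfstring{\ref{Thm:Main:Values}}{} and its corollaries}
\label{Sec:Values}

In this section, $\kappa_1, \dots, \kappa_m$ are distinct $k$-spaces with $m \leq p/3$, and $Z$ is their union.
We keep the notation of Definition \ref{Df:Balanced}.
We write $u_1, \dots, u_k$ for coordinates on $U$, and use multi-index notation for monomials in them.

\begin{lm}
\label{Lm:Choice}
\leavevmode
\begin{enumerate}
 \item Condition (\ref{Eq:Balanced}) does not depend on the choice of $V'$ and the $v_i$.
 \item In a balanced tuple, $f_i$ has poles only along dependent $(k-1)$-spaces.
 In particular, $f_i$ is defined at every point of $\kappa_i^\circ$.
 \item A codeword that is supported on $Z$ and vanishes on every $\kappa_i^\circ$ is zero.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Replacing $v_i$ by $tv_i$ multiplies $r_{ij}$ by $t^{-j}$ and $\phi(v_i)$ by $t^j$.
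Any other complement of $U$ has the form $\{v+Av : v \in V'\}$ for a linear map $A : V' \to U$.
By Taylor's formula with Hasse derivatives $D^a$, replacing $v_i$ by $v_i+Av_i$ replaces $r_{ij}$ by the finite sum $\sum_a (Av_i)^a D^a r_{i,j+|a|}$.
So the new left hand side of (\ref{Eq:Balanced}) is
\[
 \sum_a D^a \Big( \sum_{i \in I(\tau)} \phi(v_i)(Av_i)^a\, r_{i,j+|a|} \Big).
\]
Each inner sum vanishes by the old condition, since $\phi(v)(Av)^a$ has degree $j+|a|$.

(2) The denominator of $f_i$ is a product of linear forms, so its poles lie along $(k-1)$-spaces $\tau$ of $\pg(n,p)$.
If $\tau$ is not dependent, some linear form is non-zero at $v_i$ and zero at the other $v_l$.
Taking its $j$-th power for $\phi$ gives $r_{ij}=0$ for all $j \geq 1$.

(3) Suppose that $c \neq 0$ is such a codeword.
Take a minimal subfamily of the $k$-spaces that covers $\supp(c)$, and a member $\kappa_i$ of it.
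Lemma \ref{Lm:Form}, applied to this subfamily, gives a non-zero form $g$ on $\kappa_i$ of degree at most $m-1$ that vanishes on $\kappa_i^\circ$.
If $\Pi$ is as in Lemma \ref{Lm:Form} for the whole family, then $g\Pi$ vanishes at all points of $\kappa_i$.
Its degree is less than $p$, which contradicts Theorem \ref{Thm:Basic} (4).
\end{proof}

\begin{prop}
\label{Prop:Forward}
For every codeword $c$ supported on $Z$, there is a balanced tuple with $c = f_i$ on $\kappa_i^\circ$ for all $i$.
\end{prop}

\begin{proof}
Put $f_i = g/\Pi$, with $g$ and $\Pi$ as in Lemma \ref{Lm:Form}.
For a second choice $g',\Pi'$, the form $g\Pi'-g'\Pi$ has degree less than $p$ and vanishes at all points of $\kappa_i$.
So $f_i$ does not depend on the choice.
Given $P \in \kappa_i^\circ$, we can choose $\Pi$ non-zero at $P$, and hence $f_i(P) = c(P)$.

Fix $\tau$ with $s = |I(\tau)| \geq 1$.
For each $l \notin I(\tau)$, choose a linear form that vanishes on $\kappa_l$ but not on $\tau$.
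Let $G$ be the product of these $e = m-s$ forms.
Let $i \in I(\tau)$, and write the vectors of $\kappa_i$ as $u+xv_i$.
A linear form that vanishes on $\tau$ restricts to a multiple of $x$, so we may take $\Pi = Gx^{s-1}$ on $\kappa_i$.
Therefore there are forms $F_{ij}$ of degree $e+j$ on $U$ such that
\[
 (Gf_i)(u+xv_i) = \sum_{j=-e}^{s-1} F_{ij}(u)\, x^{-j},
 \qquad
 (cG)(u+v_i) = \sum_{j=-e}^{s-1} F_{ij}(u) \quad \text{for all } u \in U.
\]

Let $1 \leq j \leq s-1$, let $\phi$ be a form of degree $j$ on $V'$, and let $u^a$ be a monomial of degree $e+j$.
The form $\Phi = G \phi \prod_l u_l^{p-1-a_l}$ on $U \oplus V'$ has degree $k(p-1)$.
It vanishes on $\tau$, and on $\kappa_l$ for $l \notin I(\tau)$.
If $|b| \leq m-1$, then $\sum_{u \in U} u^b \prod_l u_l^{p-1-a_l}$ equals $(-1)^k$ for $b=a$, and $0$ otherwise.
So (\ref{Eq:Check}) says that the coefficient of $u^a$ in $\sum_i \phi(v_i) F_{ij}$ is zero.
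Setting $F_{ij} = 0$ for $j \geq s$, we conclude that
\[
 \sum_{i \in I(\tau)} \phi(v_i) F_{ij} = 0 \qquad \text{for all $j \geq 1$ and all $\phi$ of degree $j$.}
\]
Since $G$ is non-zero on $U$, we can expand $1/G(u+xv) = \sum_{l \geq 0} \gamma_l(v) x^l$, where $\gamma_l$ is a form of degree $l$ in $v \in V'$ whose coefficients are rational functions on $U$.
Then $r_{ij} = \sum_l \gamma_l(v_i) F_{i,j+l}$.
As $\phi\gamma_l$ has degree $j+l$, equation (\ref{Eq:Balanced}) follows.
\end{proof}

\begin{prop}
\label{Prop:Backward}
For every balanced tuple, there is a codeword $c$ supported on $Z$ with $c = f_i$ on $\kappa_i^\circ$ for all $i$.
\end{prop}

\begin{proof}
A random linear map $\rho : V \to \fp^{k+1}$ is singular on a given $\kappa_i$ with probability less than $1/(p-1)$.
So we can fix $\rho$ that is invertible on every $\kappa_i$, with inverse $\sigma_i$.
Let $y_0, \dots, y_k$ be linear coordinates on $\fp^{k+1}$.
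For a point $P \in Z$, a form $\Phi$ on $V$, and an operator $D$ that is either the identity or a derivative $\partial/\partial y_a$, define the homogeneous rational function
\[
 T_P(\Phi,D) = \sum_{i \,:\, P \in \kappa_i} (f_i \circ \sigma_i) \cdot D(\Phi \circ \sigma_i).
\]
We omit $D$ when it is the identity.

\bigskip
\noindent{\it Step 1: $T_P(\Phi,D)$ is regular at $\rho(P)$.}

All denominators are products of linear forms over $\fp$.
So it suffices to exclude a pole along each hyperplane $\eta$ of $\pg(k,p)$ through $\rho(P)$.
Group the terms according to the $(k-1)$-space $\tau = \sigma_i(\eta)$.
Since $P \in \tau$, the group of $\tau$ consists of exactly the indices in $I(\tau)$.

Fix a vector $z$ outside $\eta$.
By Lemma \ref{Lm:Choice} (1), we may take $V' = \rho^{-1}(\vspan z)$ and $v_i = \sigma_i(z)$.
Then $(u,x) \mapsto \rho(u)+xz$ is a linear parametrisation of $\fp^{k+1}$, in which $\eta$ is given by $x=0$ and $\sigma_i$ becomes $(u,x) \mapsto u+xv_i$.
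Moreover, there is a linear form on $V'$ that equals $1$ at every $v_i$.
Multiplying by its powers, we see that (\ref{Eq:Balanced}) holds for all polynomials $\phi$ of degree at most $j$.

The coefficient of $x^l$ in $D(\Phi \circ \sigma_i)$ is the value at $v_i$ of a polynomial of degree at most $l+1$, whose coefficients depend on $u$ but not on $i$.
Its product with $r_{ij}x^{-j}$ contributes a negative power of $x$ only if $l+1 \leq j$.
These contributions cancel when we sum over $I(\tau)$.

\bigskip

We can now define $c$ to be zero outside $Z$, and
\begin{equation}
 \label{Eq:Value}
 c(P) = \Big( \sum_{i \,:\, P \in \kappa_i} f_i \circ \sigma_i \Big)(\rho(P)) \qquad \text{for } P \in Z.
\end{equation}
Clearly $c = f_i$ on $\kappa_i^\circ$.

\bigskip
\noindent{\it Step 2: If $\Phi$ has degree $k(p-1)$, then $T_P(\Phi)$ takes the value $c(P)\Phi(P)$ at $\rho(P)$.}

Choose the $y_a$ such that $\rho(P) = (1:0:\dots:0)$.
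Choose coordinates on $V$ such that $X_0 = y_0 \circ \rho$ and $X_1, \dots, X_n$ vanish at $P$.
Write $\Phi = \sum_j X_0^{k(p-1)-j} \phi_j$, with $\phi_j$ a form of degree $j$ in $X_1, \dots, X_n$.
Then $T_P(\Phi) = \sum_j y_0^{k(p-1)-j}\, T_P(\phi_j)$, and the term with $j=0$ takes the value $c(P)\Phi(P)$.
We show that the other terms vanish at $\rho(P)$.

If $P \in \kappa_i$, then $\phi_j \circ \sigma_i$ is a form of degree $j$ in $y_1, \dots, y_k$.
Euler's formula gives
\[
 j\, T_P(\phi_j) = \sum_{a=1}^k y_a\, T_P(\phi_j, \partial/\partial y_a).
\]
By Step 1, the right hand side vanishes at $\rho(P)$, which settles $0<j<p$.
If $j \geq p$, restrict to a general line through $\rho(P)$ over $K$.
On this line, every summand of $T_P(\phi_j)$ vanishes at $\rho(P)$ to order at least $j-(m-1) > 0$.

\bigskip
\noindent{\it Step 3: The function $c$ is a codeword.}

Let $\Phi$ have degree $k(p-1)$, and put $T = \sum_{i=1}^m (f_i\Phi) \circ \sigma_i$.
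For a point $R$ of $\pg(k,p)$, each $\kappa_i$ contains exactly one point that $\rho$ maps to $R$.
Hence $T$ is the sum of the $T_P(\Phi)$ over the points $P \in Z$ with $\rho(P) = R$.
By Step 1, $T$ is regular at every point of $\pg(k,p)$.
Its denominator is a product of linear forms over $\fp$, so $T$ is a form, of degree $k(p-1)$.
Such a form sums to zero over $\pg(k,p)$.
Using Step 2, we find
\[
 \sum_{P \in Z} c(P)\Phi(P) = \sum_{R \in \pg(k,p)} T(R) = 0,
\]
which is (\ref{Eq:Check}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main:Values}]
In view of Propositions \ref{Prop:Forward} and \ref{Prop:Backward}, only uniqueness remains.
The tuple determines the codeword by Lemma \ref{Lm:Choice} (3).
Suppose that two balanced tuples belong to the same codeword, and have $i$-th entries $g/h$ and $g'/h'$.
With $\Pi$ as in Lemma \ref{Lm:Form}, the form $(gh'-g'h)\Pi$ vanishes at all points of $\kappa_i$ and has degree $3(m-1) < p$.
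Hence $g/h = g'/h'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Crl:Comb}]
Suppose that there is no dependent $(k-1)$-space, and let $c$ be supported on $Z$.
By Lemma \ref{Lm:Choice} (2), the entries $f_i$ of its tuple have no poles, so they are constants.
Then $c = \sum_i f_i \kappa_i$ by Lemma \ref{Lm:Choice} (3).

Conversely, let $\tau$ be dependent, with a non-trivial relation $\sum_i \lambda_i v_i = 0$.
Put $f_i(u+xv_i) = \lambda_i u_1/x$ for $i \in I(\tau)$, and $f_i = 0$ otherwise.
This tuple is balanced and has a non-constant entry.
The tuple of a linear combination of the $\kappa_i$ has only constant entries, so the corresponding codeword is not such a combination.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Crl:Lines}]
Let $c \neq 0$.
By Theorem \ref{Thm:Main:Supp}, we can apply Theorem \ref{Thm:Main:Values} to the rich lines $\kappa_1, \dots, \kappa_m$ of $c$.
Now $\tau$ is a point, so $r_{ij} = \lambda_{ij} u_1^j$ for scalars $\lambda_{ij}$, and these vanish for $j \geq m$.
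For each $\tau$ and each $j$ with $1 \leq j < m$, condition (\ref{Eq:Balanced}) is the hypothesis of Proposition \ref{Prop:Star} for the scalars $\lambda_{ij}$.
Taking $\psi = u_1^j$, we obtain a star codeword $c_{\tau,j}$ supported on the rich lines.

On $\kappa_i^\circ$, the sum of all $c_{\tau,j}$ equals the sum of the polar parts of $f_i$.
By partial fractions, this differs from $f_i$ by a constant $\alpha_i$.
Lemma \ref{Lm:Choice} (3) gives $c = \sum_i \alpha_i \kappa_i + \sum_{\tau,j} c_{\tau,j}$.
\end{proof}

\begin{thebibliography}{ADSW20}
\setlength{\itemsep}{0mm}

\bibitem[AD21]{AD21}
S.~Adriaensen and L.~Denaux.
\newblock Small weight codewords of projective geometric codes.
\newblock {\em J. Combin. Theory Ser. A}, 180:105395, 2021.

\bibitem[AD24]{AD24}
S.~Adriaensen and L.~Denaux.
\newblock Small weight codewords of projective geometric codes II.
\newblock {\em Des. Codes Cryptogr.}, 92(9):2451--2472, 2024.

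\bibitem[Adr26]{Adr26}
S.~Adriaensen.
\newblock Even sets and dual projective geometric codes: a tale of cylinders.
\newblock arXiv:2601.12451, 2026.

\bibitem[ADSW20]{ADSW}
S.~Adriaensen, L.~Denaux, L.~Storme, and Zs.~Weiner.
\newblock Small weight code words arising from the incidence of points and hyperplanes in $\pg(n,q)$.
\newblock {\em Des. Codes Cryptogr.}, 88(4):771--788, 2020.

\bibitem[AK92]{AK}
E.~F. Assmus, Jr. and J.~D. Key.
\newblock {\em Designs and their codes}.
\newblock Cambridge University Press, 1992.

\bibitem[ASW24]{ASW}
S.~Adriaensen, T.~Sz\H onyi, and Zs.~Weiner.
\newblock Multisets with few special directions and small weight codewords in Desarguesian planes.
\newblock arXiv preprint, 2024.

\bibitem[Bag12]{Bagchi}
B.~Bagchi.
\newblock On characterizing designs by their codes.
\newblock In {\em Buildings, finite geometries and groups}, pages 1--14. Springer, 2012.

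\bibitem[Bar78]{Barlet}
D.~Barlet.
\newblock Le faisceau $\omega_X^\bullet$ sur un espace analytique $X$ de dimension pure.
\newblock In {\em Fonctions de plusieurs variables complexes III}, Lecture Notes in Math. 670, pages 187--204. Springer, 1978.

\bibitem[CP99]{CP}
M.~Chardin and P.~Philippon.
\newblock R\'egularit\'e et interpolation.
\newblock {\em J. Algebraic Geom.}, 8(3):471--481, 1999.

\bibitem[Cou12]{Couvreur}
A.~Couvreur.
\newblock The dual minimum distance of arbitrary-dimensional algebraic-geometric codes.
\newblock {\em J. Algebra}, 350:84--107, 2012.

\bibitem[DB14]{DeBoeck}
M.~De~Boeck.
\newblock {\em Intersection problems in finite geometries}.
\newblock PhD thesis, Ghent University, 2014.

\bibitem[DGM70]{DGM}
Ph.~Delsarte, J.-M. Goethals, and F.~J. MacWilliams.
\newblock On generalized Reed--Muller codes and their relatives.
\newblock {\em Information and Control}, 16:403--442, 1970.

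\bibitem[EP90]{EP}
Ph.~Ellia and Ch.~Peskine.
\newblock Groupes de points de $\mathbf P^2$: caract\`ere et position uniforme.
\newblock In {\em Algebraic geometry (L'Aquila, 1988)}, Lecture Notes in Math. 1417, pages 111--116. Springer, 1990.

\bibitem[HP99]{HP}
G.~Henkin and M.~Passare.
\newblock Abelian differentials on singular varieties and variations on a theorem of Lie--Griffiths.
\newblock {\em Invent. Math.}, 135:297--328, 1999.

\bibitem[KT70]{KT}
T.~Kasami and N.~Tokura.
\newblock On the weight structure of Reed--Muller codes.
\newblock {\em IEEE Trans. Inform. Theory}, 16(6):752--759, 1970.

\bibitem[PZ18]{PZ}
O.~Polverino and F.~Zullo.
\newblock Codes arising from incidence matrices of points and hyperplanes in $\pg(n,q)$.
\newblock {\em J. Combin. Theory Ser. A}, 158:1--11, 2018.

\bibitem[Ser91]{Serre}
J.-P. Serre.
\newblock Lettre \`a M.~Tsfasman.
\newblock {\em Ast\'erisque}, 198--200:351--353, 1991.

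\bibitem[S\o r91]{Sor}
A.~B. S\o rensen.
\newblock Projective Reed--Muller codes.
\newblock {\em IEEE Trans. Inform. Theory}, 37(6):1567--1576, 1991.

\bibitem[SV86]{SV}
K.-O. St\"ohr and J.~F. Voloch.
\newblock Weierstrass points and curves over finite fields.
\newblock {\em Proc. London Math. Soc. (3)}, 52(1):1--19, 1986.

\bibitem[SW18]{SW}
T.~Sz\H onyi and Zs.~Weiner.
\newblock Stability of $k \bmod p$ multisets and small weight codewords of the code generated by the lines of $\pg(2,q)$.
\newblock {\em J. Combin. Theory Ser. A}, 157:321--333, 2018.

\bibitem[Wie69]{Wiebe}
H.~Wiebe.
\newblock \"Uber homologische Invarianten lokaler Ringe.
\newblock {\em Math. Ann.}, 179:257--274, 1969.

\end{thebibliography}
\end{document}
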